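\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{pr}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\newtheor{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
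\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vp}{\varpi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Ramanujan on average for metaplectic $\SL_3$]{The Ramanujan bound on average for metaplectic cusp forms on $\SL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fourier--Whittaker coefficients of a cusp form on any metaplectic cover of $\SL_3$ over a number field satisfy the Ramanujan bound in mean square over every box. In particular, this holds for cusp forms on non-congruence subgroups of $\SL_3(\cO_F)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

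Our aim is to prove the estimate
\begin{equation}\label{box}
\sum_{|\fa|\le X}\ \sum_{|\fb|\le Y}|A(\fa,\fb)|^2\ll (XY)^{1+\e}
\end{equation}
for the normalized Fourier--Whittaker coefficients of a cusp form on an arbitrary metaplectic cover of $\SL_3$. For the trivial cover, (\ref{box}) is a standard consequence of Rankin--Selberg theory and the Hecke relations. On a cover the relevant Hecke relations do not exist, and we replace them by a recursion which comes from Poisson summation.

\subsection{Ramanujan on average.}

Rankin \cite{Ra} and Selberg \cite{Se} showed that the normalized coefficients of a cusp form on the upper half-plane satisfy $\sum_{n\le X}|a(n)|^2\ll X$. This bound does not involve Hecke operators, and it holds for every subgroup of finite index in $\SL_2(\bZ)$.

\subsubsection{Rank two.}
The coefficients $A(a,b)$ of a cusp form on $\SL_3(\bZ)$ have two indices. The Rankin--Selberg integrals attached to the two maximal parabolic subgroups (\cite{JS}) give
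\begin{equation}\label{RSintro}
\sum_{a^2b\le D}|A(a,b)|^2\ll D,\qquad \sum_{ab^2\le D}|A(a,b)|^2\ll D.
\end{equation}
Most points of these regions have one very small index. For the box $a\le X$, $b\le Y$, the estimates (\ref{RSintro}) yield only
\begin{equation}\label{old}
XY\min(X,Y).
\end{equation}
To reach (\ref{box}) one uses the Hecke relation $A(a,b)=\sum_{d\mid(a,b)}\mu(d)A(a/d,1)A(1,b/d)$ for normalized eigenforms, see \cite{Bu}.

\subsubsection{Metaplectic forms.}
If the number field $F$ is totally imaginary, then $\SL_3(\cO_F)$ has non-congruence subgroups, and automorphic forms on them live on a metaplectic cover of $\SL_3(\bA)$ (\cite{BMS}). On such a cover Whittaker models are in general not unique (\cite{KP}), and the Hecke operators do not express $A(a,b)$ through coefficients with one index equal to $1$.

Rankin--Selberg integrals still unfold on covers (see \cite{BH}), so (\ref{RSintro}) remains true. As far as we know, (\ref{old}) has been the best available bound for metaplectic cusp forms. For a square box it is $X^3$, whereas the Ramanujan bound predicts $X^{2+\e}$.

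\subsection{Main result.}\label{mainsec}

Let $G=\SL_3$ over a number field $F$. Let $\ph$ be a cusp form on a finite central extension of $G(\bA)$ which is split over $G(F)$, and let $S$ be a large finite set of places (see Subsection \ref{conv}). For $a,b\in F$ put
$$W_{a,b}(g)=W^\ph_{a,b}(g)=\int_{N(F)\backslash N(\bA)}\ph(ug)\,\ol\psi(au_{12}+bu_{23})\,du.$$
For $t=\diag(t_1,t_2,t_3)$ write
$$a_t=a\,t_1/t_2,\qquad b_t=b\,t_2/t_3,\qquad \delta(t)=|t_1/t_3|^2.$$
Since Whittaker models at $S$ need not be unique, a Fourier coefficient is a vector, and we define the square of its length. Fix a compact set $\Omega\subset(F_S^\times)^2$. For non-zero ideals $\fa,\fb\subset\cO_S$ set
\begin{equation}\label{cdef}
c(\fa,\fb)=\sum_{(a,b)}\ \int_{\substack{t\in T(F_S)\\ (a_t,b_t)\in\Omega}}\ \int_{K_S}|W_{a,b}(tk)|^2\,\delta(t)^{-1}\,dk\,dt.
\end{equation}
The sum is over the $T(\cO_S)$-orbits of pairs of generators of $\fa$ and $\fb$. The number of these orbits is finite and does not depend on $\fa,\fb$. For a Hecke--Maass form on $\SL_3(\bZ)$, the number $c(\fa,\fb)$ is a constant multiple of the usual $|A(a,b)|^2$.

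\begin{thm}\label{main}
The series
$$Z(\sigma)=\sum_{\fa,\fb}c(\fa,\fb)\,|\fa\fb|^{-\sigma}$$
converges for $\sigma>1$. In particular, for all $X,Y\ge1$ and $\e>0$,
$$\sum_{|\fa|\le X}\ \sum_{|\fb|\le Y}c(\fa,\fb)\ll(XY)^{1+\e}.$$
\end{thm}

The exponent $1$ cannot be lowered, already for $\SL_3(\bZ)$. The theorem also improves the bound for a single coefficient from $c(\fa,\fb)\ll|\fa\fb|\min(|\fa|,|\fb|)$ to $c(\fa,\fb)\ll|\fa\fb|^{1+\e}$. In Section \ref{app} we give a version of the result that does not mention $S$, and apply it to non-congruence subgroups.

\begin{rem}
We treat only cusp forms, and only the group $\SL_3$. The argument does not cover Eisenstein series and theta functions, for which our integrals diverge, and it does not give the analogue of Theorem \ref{main} for $\SL_r$ with $r\ge4$.
\end{rem}

\subsection{Outline of the proof.}

The main step is the following implication (Proposition \ref{key}): if $Z$ converges to the left of $1+\theta$, then
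\begin{equation}\label{outline}
\sum_{X/2<|\fa|\le X}\ \sum_{|\fb|\le Y}c(\fa,\fb)\ll X^{\e}\big(XY+X^2(X^3/Y)^{\theta}\big).
\end{equation}
Informally, (\ref{outline}) says that the box $(X,Y)$ is dual to the box $(X^2/Y,X)$. A square box is self-dual, so nothing is gained directly. But the terms are non-negative, so we may first increase $Y$, which makes the dual box smaller. This replaces $\theta$ by $\theta/(1+\theta)$, and forces the abscissa of convergence down to $1$.

To prove (\ref{outline}) we insert into the Rankin--Selberg integral a test vector which detects the condition $\fm\mid\fa$. It is built from autocorrelations
$$w\longmapsto\sum_{\xi}f(\xi+w)\otimes\ol{f(\xi)},$$
where the $f(\xi)$ are Hecke translates of $\ph$, indexed by vectors $\xi$ modulo a divisor of $\fm$. For most $w$ the two translates differ by a transvection. Every cover splits canonically over unipotent subgroups, so the autocorrelation can be unfolded without knowing the cocycle (Section \ref{primal}). Its Fourier transform is $\wh f\otimes\ol{\wh f}$. This is positive, and the triangle inequality together with one Gauss sum bounds it well enough (Section \ref{dual}).

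Let us comment on the origin of these ideas. The device of enlarging a positive sum, dualizing it and iterating is Heath-Brown's, from his proof of the quadratic large sieve \cite{HB}; see also Li \cite{Li}. Our two dualities generate an infinite dihedral group, as happens for the affine multiple Dirichlet series of \cite{BD}. A heuristic reason for this, not used in the proofs, is the relation between mirabolic subgroups and $\mathfrak{gl}(r|r)$ found in \cite{BFGT}: the two mirabolic subgroups of $\SL_3$ suggest the two odd nodes of affine $\mathfrak{sl}(3|3)$. Finally, sums like $\wh f$ occur in the Fourier expansion of metaplectic Eisenstein series, and Lemma \ref{triangle} is a coarse analogue of the computation in \cite{BBF}.

\subsection{Notations and conventions.}\label{conv}

\subsubsection{Groups.}
Let $T$ and $N$ be the diagonal and the upper unipotent subgroups of $G=\SL_3$. The simple roots are $\alpha_1(t)=t_1/t_2$ and $\alpha_2(t)=t_2/t_3$. Let $K=\prod K_v$ be the standard maximal compact subgroup of $G(\bA)$. Let $V$ be the standard representation, with basis $e_1,e_2,e_3$, and let $V^*$ be its dual. Fourier transforms are taken with respect to a fixed non-trivial character $\psi$ of $\bA/F$ and self-dual measures.

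\subsubsection{Covers.}
We fix a topological central extension $\wt G$ of $G(\bA)$ by a finite abelian group $\mu$, with a splitting over $G(F)$. Unipotent subgroups lift to $\wt G$ canonically (\cite[Appendix I]{MW}). Cusp forms are understood as in \cite[I.2]{MW}. Thus they are $K$-finite and $Z(\fg)$-finite, and they decrease rapidly together with their derivatives. We assume that $\mu$ acts on all of them by one fixed character. Then $|\ph|$ and products $\ph_1\ol{\ph_2}$ are functions on $G(\bA)$, and in such expressions we do not distinguish between elements of $G(\bA)$ and their lifts. Groups act on forms by right translation.

\subsubsection{The set $S$.}
We require that $S$ contain the archimedean places, the primes dividing $\#\mu$, the primes of norm at most $7$, and the primes where $\psi$ is ramified. We also require that $\cO_S$ be a principal ideal domain, and that $\ph$ be an eigenvector for the preimage of $\prod_{\fp\notin S}K_\fp$. Every sufficiently large $S$ has these properties.

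For $\fp\notin S$ we write $\cO$, $\vp$, $q$ for the valuation ring, a uniformizer and the size of the residue field, and put $\Lambda=\cO^3\subset V(F_\fp)$. Ideals are non-zero ideals of $\cO_S$, and they are integral unless stated otherwise. The ideal of an idele is formed from its components outside $S$. We write $|\fa|$ for the norm, and $|y|=\prod_{v\in S}|y|_v$ for $y\in F_S^\times$. By the unit theorem, for $B>\sigma>0$ we have
\begin{equation}\label{units}
\sum_{\eta\in\cO_S^\times}\ \prod_{v\in S}(1+|\eta y|_v)^{-B}\ll|y|^{-\sigma}.
\end{equation}
Implied constants may depend on $\ph$, $S$, $\Omega$ and on exponents such as $\e,\sigma,B$. The value of $\e>0$ may change from line to line.

\section{Generalities.}

\subsection{Lifts of compact subgroups.}

For $\fp\notin S$ and a lattice $L\subset V(F_\fp)$, let $K_L=\SL(L)$.

\begin{lm}\label{lift}
The group $K_L$ has a unique continuous lift to $\wt G$. These lifts are compatible with conjugation, and agree with the canonical lifts on unipotent subgroups.
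\end{lm}

\begin{proof}
The group $K_L$ is an extension of $\SL_3(\mathbb F_q)$ by a pro-$p$ group, and $p\nmid\#\mu$. Since $q>7$, the group $\SL_3(\mathbb F_q)$ is perfect and has trivial Schur multiplier (\cite{St}). Hence $H^1(K_L,\mu)=H^2(K_L,\mu)=0$, which gives the first two assertions. The last holds because a pro-$p$ subgroup has only one lift.
\end{proof}

We regard $K_L$ as a subgroup of $\wt G$. The lifts of $K_L$ and $K_{L'}$ may differ on their intersection, so we always specify which one is used. The form $\ph$ is fixed by $K_\Lambda$. Since each $G(F_v)$ is perfect, the preimages $\wt G_v$ at different places commute.

\subsection{Test tensors and Poisson summation.}

\subsubsection{}
For $\fp\notin S$ let $\cH_\fp=\bC[\wt G_\fp/K_\Lambda]\otimes_{\bC[\mu]}\bC$, where $\mu$ acts on $\bC$ by our character. Let $\one\in\cH_\fp$ be the identity coset. A \emph{test tensor} at $\fp$ is an element
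$$x_\fp\in\cS(V(F_\fp))\otimes\cH_\fp\otimes\ol{\cH_\fp},$$
viewed as a function on $V(F_\fp)$. The group $G(F_\fp)$ acts on test tensors diagonally. We call two of them \emph{equivalent} if they have the same image in the coinvariants.

A global test tensor is a product $x=\otimes_{\fp\notin S}\,x_\fp$, almost all of whose factors are $1_\Lambda\cdot\one\otimes\ol\one$. Applying it to $\ph\otimes\ol\ph$, we regard each value $x(w)$ as a finite sum of tensors $\ph_1\otimes\ol{\ph_2}$ of cusp forms. We extend by linearity the notation
$$(\ph_1\otimes\ol{\ph_2})(g)=\ph_1(g)\ol{\ph_2(g)},\qquad W_{a,b}[\ph_1\otimes\ol{\ph_2}]=W^{\ph_1}_{a,b}\,\ol{W^{\ph_2}_{a,b}},$$
and write $\langle\ph_1\otimes\ol{\ph_2}\rangle$ for the Petersson product. Test tensors on $V^*$ are defined in the same way.

\subsubsection{}
Let $\Phi$ be the function on $V(F_S)$ which is the product of the standard Gaussians at the archimedean places and the characteristic functions of $\cO_v^3$ at the finite places. Both $\Phi$ and $\wh\Phi$ are non-negative and $K_S$-invariant. For $D>0$, let $r\in F_S^\times$ satisfy $|r|^3=D$, with all archimedean components equal to one positive number and all finite components equal to $1$. Put
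$$\Phi^1_D(w)=\Phi(w/r),\qquad\Phi^2_D(y)=\wh\Phi(y/r).$$
For a test tensor $x$ on $V$ define
$$I^1_D(x)=\int_{G(F)\backslash G(\bA)}\ \sum_{0\ne w\in V(F)}\big((\Phi_D^1\otimes x)(g^{-1}w)\big)(g)\,dg.$$
For a test tensor on $V^*$ define $I^2_D$ in the same way, using $\Phi^2_D$. The integrals converge absolutely, because cusp forms decrease rapidly. They do not change if a factor $x_\fp$ is replaced by an equivalent one. The Fourier transform of $\Phi^1_D$ is $D\Phi^2_{1/D}$, so Poisson summation gives
\begin{equation}\label{poisson}
I^1_D(x)+\langle x(0)\rangle=D\,I^2_{1/D}(\wh x)+D\,\wh\Phi(0)\,\langle\wh x(0)\rangle.
\end{equation}

\subsection{Unfolding.}

For $z\in F^\times$ and $t\in T(\bA)$ we put $z_t=z/t_1$ when discussing $I^1$, and $z_t=zt_3$ when discussing $I^2$. Put $v_1=e_1$ and $v_2=e_3^*$. A lattice is \emph{diagonal} if it is spanned by multiples of $e_1,e_2,e_3$.

\begin{lm}\label{unfold}
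Suppose that each $x_\fp$ is invariant under $K_{L_\fp}$ for a diagonal lattice $L_\fp$, almost always equal to $\Lambda$. Let $\vol_L=\prod_\fp\vol(N(F_\fp)\cap K_{L_\fp})$. Then, for Haar measures independent of $x$,
$$I^i_D(x)=\vol_L^{-1}\int_{T(F)\backslash T(\bA)}\ \sum_{z,a,b\in F^\times}\Phi^i_D(z_tv_i)\int_{K_S}W_{a,b}[x(z_tv_i)](tk)\,\delta(t)^{-1}\,dk\,dt.$$
\end{lm}

\begin{proof}
We treat $i=1$; the case $i=2$ is symmetric. Unfold to the stabilizer $\SL_2\ltimes U$ of $e_1$, where $U\subset N$ is the subgroup $u_{23}=0$. Apply Parseval's identity on $U(F)\backslash U(\bA)$. The trivial character does not contribute, by cuspidality. The others form one $\SL_2(F)$-orbit, and the stabilizer of $\psi(u_{12})$ is the root subgroup of $\alpha_2$. Unfold again and apply Parseval's identity on this root subgroup. We obtain
$$\int_{N(\bA)\backslash G(\bA)}\ \sum_{b\in F^\times}W_{1,b}\big[(\Phi^1_D\otimes x)(g^{-1}e_1)\big](g)\,dg.$$
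Now use the Iwasawa decomposition with respect to $K_S\prod_\fp K_{L_\fp}$. We have $\vol K_{L_\fp}=\vol K_\Lambda$, since these groups are conjugate under $\GL_3(F_\fp)$. So the quotient measure contributes the factor $\vol_L^{-1}$. Finally fold by $T(F)$, which permutes the pairs $(z,a)$ simply transitively.
\end{proof}

\begin{df}
For a fractional ideal $\fz$ and ideals $\fa,\fb$ let
$$R^i_D(\fz,\fa,\fb)=\int_{T(F)\backslash T(\bA)}\ \sum_{z,a,b}\Phi^i_D(z_tv_i)\int_{K_S}|W_{a,b}(tk)|^2\,\delta(t)^{-1}\,dk\,dt,$$
where the sum is over those $z,a,b\in F^\times$ for which $z_t,a_t,b_t$ have ideals $\fz,\fa,\fb$. Put
$$u_1=|\fz^3\fa^2\fb|/D,\qquad u_2=|\fz^3\fb^2\fa|/D.$$
\end{df}

Note that $W_{a,b}(tk)=0$ unless the ideals of $a_t$ and $b_t$ are integral. Since $\cO_S$ is principal, we have, up to a constant factor,
\begin{equation}\label{RS}
R^i_D(\fz,\fa,\fb)=\sum_{(a,b)}\int_{T(F_S)}\Big(\sum_{\eta\in\cO_S^\times}\Phi^i_D(\eta z_tv_i)\Big)\int_{K_S}|W_{a,b}(tk)|^2\,\delta(t)^{-1}\,dk\,dt.
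\end{equation}
Here $z$ generates $\fz$, and $(a,b)$ runs over the same orbits as in (\ref{cdef}). In this formula
\begin{equation}\label{zsize}
\frac{|z_t|^3}{D}=\frac{u_1}{|a_t^2b_t|}\quad(i=1),\qquad\frac{|z_t|^3}{D}=\frac{u_2}{|a_tb_t^2|}\quad(i=2).
\end{equation}
If $|z_t|^3/D$ is bounded, then the sum over $\eta$ in (\ref{RS}) is $\gg1$. Indeed, by the unit theorem some $\eta z_t/r$ is integral at the finite places of $S$ and bounded at the archimedean ones. Therefore
\begin{equation}\label{lower}
R^i_D(\fz,\fa,\fb)\gg c(\fa,\fb)\qquad\text{if }u_i\le1.
\end{equation}

\subsubsection{}
Let $x$ be the tensor all of whose factors are standard. Since $\ph$ is bounded, Siegel's mean value formula gives $I^i_D(x)\ll D$. By Lemma \ref{unfold} this means that
\begin{equation}\label{siegel}
\sum_{\fz,\fa,\fb\subset\cO_S}R^i_D(\fz,\fa,\fb)\ll D\qquad(D>0).
\end{equation}
Together with (\ref{lower}) it gives the Rankin--Selberg bound
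\begin{equation}\label{RSbound}
\sum_{|\fa^2\fb|\le D}c(\fa,\fb)\ll D.
\end{equation}

\section{Whittaker functions at the bad places.}

In this section we bound $R^i_D$ from above in terms of $c(\fa,\fb)$. For this we need the decay of $W_{a,b}$ on $T(F_S)$, uniformly in $a$ and $b$. The argument is the usual one for asymptotics of admissible representations (cf. \cite[Section 4.4]{Wa}).

\subsection{Decay of one Whittaker function.}

Let $\Pi$ be the space of cusp forms generated by $\ph$ under $(\fg,\wt K_\infty)$ and the groups $\wt G_v$ for finite $v\in S$. It is an admissible module of finite length.

\begin{lm}\label{decay}
Fix non-zero $a,b\in\cO_S$ and $\ph'\in\Pi$. For all $\e,B>0$ and $t\in T(F_S)$,
$$|W^{\ph'}_{a,b}(t)|\ll_{a,b,\ph'}\ \prod_{v\in S}\ \prod_{i=1,2}|\alpha_i(t)|_v^{1/2-\e}\,(1+|\alpha_i(t)|_v)^{-B}.$$
\end{lm}

\begin{proof}
We first show that
\begin{equation}\label{oneside}
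|W^{\ph'}_{a,b}(t)|\ll\min(|\alpha_1(t)|,|\alpha_2(t)|)^{1/2}.
\end{equation}
Apply (\ref{siegel}) and (\ref{RS}) to $\ph'$, with $i=1$, $z=1$ and $D=|t_1|^{-3}$. It follows that the integral of $|W^{\ph'}_{a,b}|^2$ over $tC\times K_S$ is $\ll D\delta(t)=|\alpha_2(t)|$ for any fixed compact $C\subset T(F_S)$. The case $i=2$ gives the bound $|\alpha_1(t)|$. The same holds for all derivatives of $\ph'$, so $K$-finiteness and Sobolev's lemma give (\ref{oneside}).

For a set $J$ of pairs $(i,v)$ let
$$E_J(t)=\prod_{(i,v)\in J}|\alpha_i(t)|_v^{1/2-\e}\cdot\prod_{\text{all }(i,v)}(1+|\alpha_i(t)|_v)^{-B}.$$
We prove by induction on $J$ that $W^{\ph'}_{a,b}\ll E_J$ for all $\ph'$, all $B$ and all small $\e$. For $J=\emptyset$ this follows from the boundedness of the elements of $\Pi$, by integration by parts at the archimedean places and by smoothness at the finite ones.

Let us add a pair $(i,v)$ to $J$. We may assume $|\alpha_i(t)|_v<1$. Let $MU_i$ be the maximal standard parabolic subgroup whose radical $U_i$ contains the root $\alpha_i$.

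Suppose $v$ is archimedean. Write $t=t'\exp(sH)$ with $s\ge0$ and $|\alpha_i(t')|_v=1$, where $H$ is central in the Lie algebra of $M(F_v)$ and $\alpha_i(\exp sH)=e^{-s}$. Put $E=E_J(t')$ and $h(s)=W^{\ph'}_{a,b}(t'\exp sH)$. Note that $E_J(t'\exp sH)\asymp E$ for $s\ge0$. Since $\Pi$ is $Z(\fg)$-finite, there is a monic polynomial $Q$ with $Q(H)\ph'\in\fu_i\Pi$, where $\fu_i$ is the complexified Lie algebra of $U_i(F_v)$. An element of $\fu_i$ multiplies the value of a Whittaker function at $t'\exp sH$ by $O(e^{-s})$. So the induction hypothesis gives
$$Q(d/ds)h=O(Ee^{-s}),\qquad h^{(n)}(0)=O(E).$$
Let $\kappa=[F_v:\bR]/2\le1$. By (\ref{oneside}), every derivative of $h$ is $O_{t'}(e^{-\kappa s})$. We need the uniform bound $h=O(Ee^{-(\kappa-\e)s})$.

Removing the linear factors of $Q$ one at a time, we reduce to an equation $h'-\zeta h=g$ with $g=O(Ee^{-(\kappa-\e)s})$. If $\operatorname{Re}\zeta\le-\kappa$, we integrate it from $0$. If $\operatorname{Re}\zeta>-\kappa$, then $e^{-\zeta s}h(s)\to0$, and we integrate it from $\infty$. In both cases we get the required bound for small $\e$.

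Suppose $v$ is finite. Choose $\varrho$ in the center of the preimage of $M(F_v)$ with $|\alpha_i(\varrho)|_v<1$. Write $t=t'\varrho^s$ with $s\in\bZ_{\ge0}$ and $|\alpha_i(t')|_v\asymp1$, and put $h(s)=W^{\ph'}_{a,b}(t'\varrho^s)$. Jacquet modules are admissible, so $Q(\varrho)\ph'$ maps to zero in the $U_i(F_v)$-coinvariants for some monic $Q$. Hence $h$ satisfies the linear recurrence given by $Q$ for $s\ge s_0$, with $s_0$ independent of $t'$. The preceding argument applies, with sums in place of integrals.
\end{proof}

\subsection{Uniformity.}

Enlarging $\Omega$ only increases $c(\fa,\fb)$. So we may assume from now on that $\Omega$ is as large as we wish.

\begin{pr}\label{uniform}
If $\Omega$ is large enough, then for all non-zero $a,b\in\cO_S$, $t\in T(F_S)$ and $k\in K_S$,
$$\delta(t)^{-1}|W_{a,b}(tk)|^2\ll c\big((a),(b)\big)\,|a_tb_t|^{-1-\e}\prod_{v\in S}(1+|a_t|_v)^{-B}(1+|b_t|_v)^{-B}.$$
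\end{pr}

\begin{proof}
The map $(\alpha_1,\alpha_2):T(F_S)\to(F_S^\times)^2$ has finite cokernel. So we can choose $\tau=\tau_{a,b}\in T(F_S)$ such that $(a_\tau,b_\tau)$ lies in a fixed finite set. Consider the functions
$$w_{a,b}(g)=\delta(\tau)^{-1/2}W_{a,b}(\tau g)$$
on the preimage of $G(F_S)$. They are real analytic in the archimedean variables, so $w_{a,b}$ is determined by the functional $\ph'\mapsto\delta(\tau)^{-1/2}W^{\ph'}_{a,b}(\tau)$ on $\Pi$. This is a Whittaker functional for one of finitely many generic characters.

Such functionals span a finite-dimensional space. At the archimedean places this holds because Harish-Chandra modules are finitely generated over the enveloping algebra of $\operatorname{Lie}N$ (\cite{CO}). At the finite places it is part of the theorem of M{\oe}glin and Waldspurger for covers (\cite{Pa}).

Thus the $w_{a,b}$ span a finite-dimensional space. By Lemma \ref{decay} and $K$-finiteness, each $w$ in this space satisfies the bound of that lemma at the points $tk$. By finite-dimensionality, the implied constant is $O(\|w\|)$, where $\|w\|$ is the $L^2$-norm over a sufficiently large compact subset of $T(F_S)\times K_S$. If $\Omega$ is large, then $\|w_{a,b}\|^2\le c((a),(b))$. The proposition follows.
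\end{proof}

\begin{cor}\label{upper}
For every $\sigma>1$ we have $R^i_D(\fz,\fa,\fb)\ll c(\fa,\fb)\,u_i^{-\sigma}$.
\end{cor}

\begin{proof}
By (\ref{units}), the sum over $\eta$ in (\ref{RS}) is $\ll(|z_t|^3/D)^{-\sigma}$. Insert (\ref{zsize}) and Proposition \ref{uniform}. The integral over $t$ converges when $\e<\sigma-1$ and $B$ is large.
\end{proof}

\section{Test tensors which detect divisibility.}\label{primal}

In this section we work at one prime $\fp\notin S$, except in formulas (\ref{weights}) and (\ref{plusglobal}).

\subsection{Autocorrelation of Hecke translates.}

Let $l\ge1$, and let $\lambda:\Lambda\to\cO/\vp^l$ be a surjective linear map. Let $L_\lambda$ be its kernel. Choose $\eta\in\Lambda$ with $\lambda(\eta)=1$. The vector $\xi_\lambda=\vp^l\eta$ is a primitive element of $L_\lambda/\vp^lL_\lambda$, independent of $\eta$. Define
$$f_\lambda:L_\lambda/\vp^lL_\lambda\to\cH_\fp,\qquad f_\lambda(\gamma\xi_\lambda)=\gamma\one\quad(\gamma\in K_{L_\lambda}),$$
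and put $f_\lambda(\xi)=0$ if $\xi$ is not primitive.

\begin{lm}\label{chi}
The function $f_\lambda$ is well defined. There is a character $\chi$ of $\cO^\times$, trivial on $1+\vp\cO$, such that $f_\lambda(\tau\xi)=\chi(\tau)f_\lambda(\xi)$. For $\kappa\in K_\Lambda$ we have $\kappa f_\lambda(\xi)=f_{\kappa\lambda}(\kappa\xi)$.
\end{lm}

\begin{proof}
If $\xi=\gamma\xi_\lambda$, then
\begin{equation}\label{lattice}
\gamma\Lambda=\Lambda_\xi:=L_\lambda+\cO\vp^{-l}\xi.
\end{equation}
So the stabilizer in $K_{L_\lambda}$ of the line through $\xi_\lambda$ is contained in $K_\Lambda$. On this stabilizer the two lifts differ by a homomorphism to $\mu$. The homomorphism is trivial on the stabilizer of the vector $\xi_\lambda$, which is an extension of the perfect group $\SL_2(\mathbb F_q)$ by a pro-$p$ group. Hence it factors through $(\cO/\vp^l)^\times$, and then through $\mathbb F_q^\times$. The last assertion follows from Lemma \ref{lift}.
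\end{proof}

Take $\lambda$ to be the first coordinate. We write $f$ for $f_\lambda$, and $L_l=\vp^l\cO e_1\oplus\cO e_2\oplus\cO e_3$ for $L_\lambda$.

\begin{df}
Let $x_0=1_\Lambda\cdot\one\otimes\ol\one$. For $l\ge1$ let
$$x_l(w)=1_{L_l}(w)\sum_{\xi\in L_l/\vp^lL_l}f(\xi+w)\otimes\ol{f(\xi)}.$$
For $l,j\ge0$ let $x_{l,j}(w)=q^{3j}x_l(\vp^{-j}w)$.
\end{df}

\subsection{Weights.}

Recall the group $U\cong\mathbb G_a^2$ with coordinates $u_{12},u_{13}$. For $n\ge0$ put
$$E_n=\sum_{u\in U(\vp^{-n}\cO)/U(\cO)}u\one\in\cH_\fp,\qquad\beta_n(h)=\begin{cases}q^{2n},&h\ge n,\\0,&0\le h<n,\end{cases}$$
and put $E_{-1}=0$, $\beta_{-1}=0$. Applying $E_n$ to a form fixed by $K_\Lambda$ multiplies $W_{a,b}(tk)$ by $\beta_n(\ord_\fp a_t)$.

\begin{df}
Let $\omega(j)$, $j\in\bZ$, be functions on $\bZ_{\ge0}$. We say that a test tensor \emph{has weight} $\omega$ if it is equivalent to a $K_\Lambda$-invariant tensor $x'$ with the following property: each $x'(\vp^je_1)$ is a linear combination of the elements $E_n\otimes\ol\one$ and $\one\otimes\ol{E_n}$, and replacing both of these by $\beta_n$ gives $\omega(j)$.
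\end{df}

By Lemma \ref{unfold}, if each $x_\fp$ has weight $\omega_\fp$, then
\begin{equation}\label{weights}
I^1_D(x)=\sum_{\fz,\fa,\fb}\ \prod_\fp\omega_\fp(\ord_\fp\fz)(\ord_\fp\fa)\cdot R^1_D(\fz,\fa,\fb).
\end{equation}

\begin{pr}\label{weight}
The tensor $x_l$ has a real weight $\omega_l$, which vanishes for $j<0$ and satisfies
$$\omega_l(0)=\beta_l-\beta_{l-1},\qquad
|\omega_l(j)|\le\begin{cases}q^{3j}(\beta_{l-j}+\beta_{l-j-1}),&0<j<l,\\ q^{3l},&j\ge l.\end{cases}$$
Moreover $\omega_0(j)=1$ for all $j\ge0$.
\end{pr}

\begin{proof}
The case $l=0$ is clear, so let $l\ge1$. Consider the tensors
$$x^\lambda(w)=1_{L_\lambda}(w)\,f_\lambda(\xi_\lambda+w)\otimes\ol\one.$$
The group $K_\Lambda$ permutes them transitively, by Lemma \ref{chi}. The tensor $x_l$ is a sum of $K_{L_l}$-translates of one of them, with one translate for each primitive $\xi$. There are as many primitive $\xi$ as there are maps $\lambda$. Hence $x_l$ is equivalent to the $K_\Lambda$-invariant tensor $x'=\sum_\lambda x^\lambda$.

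Let $w=\vp^je_1$. For $j<0$ we have $x'(w)=0$. For $j\ge0$, lift $\lambda$ to $(\lambda_1,\lambda_2,\lambda_3)\in\cO^3$, and choose $\eta$ with $\lambda(\eta)=1$ in $\cO$. The condition $w\in L_\lambda$ reads $\vp^j\lambda_1\in\vp^l\cO$.

Suppose first that $j<l$. Then $(\lambda_2,\lambda_3)$ is primitive, and $\lambda_1$ takes $q^j$ values modulo $\vp^l$. Consider the linear map
$$\rho(y)=y+\vp^{j-l}\lambda(y)e_1.$$
It maps $L_\lambda$ into itself and sends $\xi_\lambda$ to $\xi_\lambda+w$. We have $\rho=u\cdot\diag(\tau,1,1)$, where
$$\tau=1+\vp^{j-l}\lambda_1\in\cO,\qquad u=\vp^{j-l}(\lambda_2,\lambda_3)\in U(F_\fp).$$

If $j=0$, we may take $\lambda_1=0$. Then $\rho=u$ is a unipotent element of $K_{L_\lambda}$, so $f_\lambda(\xi_\lambda+w)=u\one$ by Lemma \ref{lift}. Summing over $(\lambda_2,\lambda_3)$ we get
$$x'(e_1)=(E_l-E_{l-1})\otimes\ol\one.$$

If $0<j<l$, then $\vp^{-1}(\xi_\lambda+w)$ lies in $\Lambda$, and $\lambda$ takes the value $\vp^{l-1}\tau$ on it. So $\xi_\lambda+w$ is primitive in $L_\lambda$ exactly when $\tau$ is a unit. In that case $\rho L_\lambda=L_\lambda$, and $\Lambda_{\xi_\lambda+w}=\rho\Lambda=u\Lambda$. By (\ref{lattice}),
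$$f_\lambda(\xi_\lambda+w)=\epsilon(\lambda)\,u\one,\qquad|\epsilon(\lambda)|\le1.$$
The subgroup $\SL_2(\cO)\subset K_\Lambda$ acting on $e_2,e_3$ fixes $w$ and $\lambda_1$, and is transitive on the primitive pairs $(\lambda_2,\lambda_3)$. By Lemma \ref{chi}, $\epsilon(\lambda)$ therefore depends only on $\lambda_1$. Hence
$$x'(\vp^je_1)=\Big(\sum_{\lambda_1}\epsilon(\lambda_1)\Big)\,q^{2j}\,(E_{l-j}-E_{l-j-1})\otimes\ol\one.$$

If $j\ge l$ and $\xi_\lambda+w$ is primitive, then $\Lambda_{\xi_\lambda+w}$ is contained in $\Lambda$, hence equal to it. So $x'(w)$ is a multiple of $\one\otimes\ol\one$ by a number of absolute value at most $q^{3l}$.

This gives a weight with the stated bounds, and it remains to make it real. Let $\dagger$ be the antilinear involution $v\otimes\ol{v'}\mapsto v'\otimes\ol v$. It commutes with the group action. We have $x_l(w)^\dagger=x_l(-w)=x_l(w)$, by Lemma \ref{chi} with $\tau=-1$. So $x_l$ is also equivalent to $\frac12(x'+x'^\dagger)$, and we may replace the weight by its real part.
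\end{proof}

\subsection{A tensor of non-negative weight.}

\begin{pr}\label{positive}
For every $m\ge0$ there is a combination $x_m^+=\sum_{l+j\le m}\gamma_m(l,j)\,x_{l,j}$ with
$$\gamma_m(l,j)\ge0,\qquad\sum_j\gamma_m(l,j)\le7^{m-l},$$
which has a non-negative weight $\omega_m^+$ with $\omega^+_m(0)=\beta_m$.
\end{pr}

\begin{proof}
Put $x^+_0=x_0$, and define inductively
$$x^+_m(w)=\sum_{l=0}^mx_l(w)+4\sum_{j=1}^m\ \sum_{n=0}^{m-j}q^{3j}\,x^+_n(\vp^{-j}w).$$
All the weights vanish for $j<0$. At $j=0$ the double sum contributes nothing, and the first sum telescopes to $\beta_m$. For $1\le j\le m$, Proposition \ref{weight} gives
$$\sum_{l=0}^m|\omega_l(j)|\le2q^{3j}+q^{3j}\sum_{n=1}^{m-j}(\beta_n+\beta_{n-1})\le4q^{3j}\sum_{n=0}^{m-j}\beta_n.$$
The right-hand side is the contribution of the terms of the double sum with this value of $j$, and the other terms contribute non-negatively by induction. For $j>m$ we have $\sum_l|\omega_l(j)|\le2q^{3m}$, while the term $4q^{3m}x_0(\vp^{-m}w)$ contributes $4q^{3m}$. Thus $\omega^+_m\ge0$.

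Finally let $g(m,l)=\sum_j\gamma_m(l,j)$. Then $g(l,l)=1$, and for $m>l$ induction gives
\[g(m,l)=1+4\sum_{n=l}^{m-1}(m-n)\,g(n,l)\le1+\tfrac79\cdot7^{m-l}\le7^{m-l}.\qedhere\]
\end{proof}

For ideals $\fl,\fj,\fm$ we write $x_\fl$, $x_{\fl,\fj}$, $x^+_\fm$ for the products over $\fp$ of the corresponding local tensors. In (\ref{weights}) for $x^+_\fm$ all terms are non-negative. Keeping those with $\fz=\cO_S$ and $\fa=\fm$, and using (\ref{lower}), we obtain
\begin{equation}\label{plusglobal}
I^1_D(x^+_\fm)\gg|\fm|^2\sum_{|\fb|\le D/|\fm|^2}c(\fm,\fb).
\end{equation}

\section{The dual side.}\label{dual}

In this section we bound the two terms on the right-hand side of (\ref{poisson}) for $x=x_{\fl,\fj}$.

\subsection{The Fourier transform.}

For $y$ in the dual lattice $L_l^*$ put
$$\wh f(y)=\sum_{\xi\in L_l/\vp^lL_l}\psi(\vp^{-l}y(\xi))\,f(\xi),$$
and extend $\wh f$ by zero. For $l=0$ we set $\wh f=1_{\Lambda^*}\cdot\one$. Since $\vol(\vp^lL_l)=q^{-4l}$, we have
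\begin{equation}\label{FT}
\wh x_{l,j}(y)=q^{-4l}\,\wh f(\vp^{l+j}y)\otimes\ol{\wh f(\vp^{l+j}y)}.
\end{equation}
The function $\wh f$ is $K_{L_l}$-equivariant, so the tensor (\ref{FT}) is $K_{L_l}$-invariant.

Group the primitive $\xi$ into lines. Different lines give different lattices $\Lambda_\xi$. By Lemma \ref{chi}, the coefficient of $f(\xi)$ in $\wh f(y)$ becomes the Gauss sum
$$g(\xi,y)=\sum_{\tau\in(\cO/\vp^l)^\times}\chi(\tau)\,\psi(\tau\vp^{-l}y(\xi)).$$
Let $y(\Lambda_\xi)=\vp^n\cO$. If $n<0$, then $n$ is the valuation of $\vp^{-l}y(\xi)$. As $\chi$ is trivial on $1+\vp\cO$, we get
\begin{equation}\label{gauss}
q^{-l}|g(\xi,y)|\le\begin{cases}1,&n\ge0\text{ or }y=0,\\ q^{-1/2},&n=-1,\\ 0,&n\le-2.\end{cases}
\end{equation}

\subsection{Whittaker functions of sums of translates.}

Fix an ideal $\fl$. At each $\fp\notin S$ put $l=\ord_\fp\fl$, and let $L$ be the collection of the lattices $L_l$. A \emph{type} is a factorization $\fl=\fl_1\fl_2\fl_3$. We identify it with the element $d\in T(\bA)$ which is trivial at $S$ and has components
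$$d_\fp=\diag(\vp^{l-l_1},\vp^{-l_2},\vp^{-l_3}),\qquad l_i=\ord_\fp\fl_i.$$
There are $\ll|\fl|^\e$ types. Every collection of lattices $\Lambda'\supset L$ of index $\fl$ has the form $ud\Lambda$, with $u$ upper unipotent, for a unique type $d$.

\begin{lm}\label{triangle}
Let $\ph'=\sum_{\Lambda'}g(\Lambda')\,\gamma_{\Lambda'}\ph$, where $\Lambda'\supset L$ has index $\fl$, and $\gamma_{\Lambda'}\in\prod_{\fp\mid\fl}\wt G_\fp$ maps $\Lambda$ to $\Lambda'$. Suppose that $|g(\Lambda')|\le|\fl|\,g_d$ for $\Lambda'$ of type $d$. Then for $t\in T(\bA)$ and $k\in K_S$,
$$|\fl|^{-4}\vol_L^{-1}\delta(t)^{-1}|W^{\ph'}_{a,b}(tk)|^2\ll|\fl|^\e\sum_dg_d^2\,\delta(td)^{-1}|W_{a,b}(tdk)|^2.$$
\end{lm}

\begin{proof}
For $\Lambda'$ of type $d$, the Whittaker function of $\gamma_{\Lambda'}\ph$ at $tk$ has absolute value $|W_{a,b}(tdk)|$. By the Hermite normal form there are $n_d=|\fl_2\fl_3^2|$ lattices of type $d$. We also have $\delta(d)=\vol_L\cdot|\fl_1/\fl_3|^2$. Hence
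$$n_d^2\,\vol_L^{-1}\delta(t)^{-1}=|\fl|^2\,\delta(td)^{-1}.$$
The lemma follows from the triangle inequality within each type and the Cauchy--Schwarz inequality over the types.
\end{proof}

\subsubsection{Support.}\label{support}
Suppose in addition that $\ph'$ is fixed by $N\cap K_L$. Then $W^{\ph'}_{a,b}(tk)=0$ unless, at every $\fp\notin S$,
\begin{equation}\label{dominant}
\ord a_t+l\ge0,\qquad\ord b_t\ge0.
\end{equation}
Let $\fa,\fb$ be the ideals of $a_{td},b_{td}$. Then $\ord\fa=\ord a_t+l-l_1+l_2$ and $\ord\fb=\ord b_t-l_2+l_3$. So (\ref{dominant}) becomes
\begin{equation}\label{dominant2}
\ord\fa\ge l_2-l_1,\qquad\ord\fb\ge l_3-l_2.
\end{equation}

\subsection{The zero frequency.}

By (\ref{FT}), the number $\langle\wh x_{\fl,\fj}(0)\rangle$ does not depend on $\fj$. It equals
$$P(\fl):=|\fl|^{-4}\|\ph_\fl\|^2,$$
where $\ph_\fl$ is obtained by applying $\wh f(0)$ to $\ph$ at all $\fp\mid\fl$.

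\begin{pr}\label{zero}
The series $\sum_\fl P(\fl)|\fl|^{-\sigma}$ converges for $\sigma>1$.
\end{pr}

\begin{proof}
The form $\ph_\fl$ is fixed by $K_L$. Consider the $K_L$-invariant test tensor
$$x=|\fl|^{-4}\,1_L\cdot\ph_\fl\otimes\ol{\ph_\fl}$$
on $V$, and let $D=2|\fl|/\wh\Phi(0)$. The Fourier transform of $\Phi^1_D\otimes1_L$ is non-negative and equals $2$ at the origin. By Poisson summation, $\sum_{w\ne0}(\Phi^1_D\otimes1_L)(g^{-1}w)\ge1$ for every $g$. Hence $P(\fl)\le I^1_D(x)$.

Unfold $I^1_D(x)$ by Lemma \ref{unfold}, apply Lemma \ref{triangle} with $g_d=1$, and take $td$ as the new variable. Let $\fz,\fa,\fb$ be the ideals of $z_{td},a_{td},b_{td}$. The condition $z_te_1\in L$ gives $\ord\fz\ge l_1$. By (\ref{dominant2}) we then have $\ord\fz\fa\ge l_2$ and $\ord\fz\fa\fb\ge l_3$. Thus $\fz$ is integral and $\fl\mid\fz^3\fa^2\fb$. By Corollary \ref{upper},
$$P(\fl)\ll|\fl|^\e\sum_{\fl\mid\fz^3\fa^2\fb}R^1_D(\fz,\fa,\fb)\ll|\fl|^{\sigma+\e}\sum_{\fl\mid\fz^3\fa^2\fb}c(\fa,\fb)\,|\fz^3\fa^2\fb|^{-\sigma}.$$
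The divisor bound now gives
$$\sum_\fl P(\fl)|\fl|^{-\sigma}\ll\sum_{\fz,\fa,\fb}c(\fa,\fb)\,|\fz^3\fa^2\fb|^{-\sigma+\e}.$$
For small $\e$ this converges by (\ref{RSbound}).
\end{proof}

\subsection{The non-zero frequencies.}

\begin{pr}\label{nonzero}
For $\sigma>1$ we have
$$I^2_{1/D}(\wh x_{\fl,\fj})\ll|\fl|^\e\Big(\frac{|\fl\fj|^3}{D}\Big)^{\sigma}\sum_{\fr_1\fr_2^2\fr_3^3\mid\fl}|\fr_1\fr_2\fr_3|^{3\sigma-1}\sum_{\fr_1\mid\fb,\ \fr_2\mid\fa}\frac{c(\fa,\fb)}{|\fa\fb^2|^{\sigma}}.$$
\end{pr}

\begin{proof}
Unfold by Lemma \ref{unfold}. By (\ref{FT}), the tensor $\wh x_{\fl,\fj}(z_te_3^*)$ equals $|\fl|^{-4}\ph'\otimes\ol{\ph'}$. Here $\ph'$ is obtained by applying $\wh f(y)$ to $\ph$, where $y=\vp^{l+j}z_te_3^*$ at each $\fp$. The form $\ph'$ is fixed by $N\cap K_L$, because $N$ fixes $e_3^*$.

For a type $d$, let $\fz,\fa,\fb$ be the ideals of $z_{td},a_{td},b_{td}$, and put $\fz'=\fl\fj\fz$. For every $\Lambda'$ of type $d$ the ideal $y(\Lambda')$ is $\fz'$. Let $\fr$ be the denominator of $\fz'$. By (\ref{gauss}), we can apply Lemma \ref{triangle} with $g_d=|\fr|^{-1/2}$ if $\fr$ is squarefree, and with $g_d=0$ otherwise. Taking $td$ as the new variable, we obtain
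\begin{equation}\label{dualsum}
I^2_{1/D}(\wh x_{\fl,\fj})\ll|\fl|^\e\sum_{\fz',\fa,\fb}|\fr|^{-1}\,R^2_{1/D}\big(\fz'(\fl\fj)^{-1},\fa,\fb\big).
\end{equation}
Here the sum is restricted to the triples with squarefree $\fr$ which satisfy the support conditions for some type.

Let us spell out these conditions. The requirement $y\in L^*$ gives $\ord\fz'\ge-l_3$. Together with (\ref{dominant2}) it gives
$$\ord\fz'\ge-l_3,\qquad\ord\fz'\fb\ge-l_2,\qquad\ord\fz'\fb\fa\ge-l_1.$$
Suppose that $\fp\mid\fr$, so that $\ord\fz'=-1$. Then $l_3\ge1$. If $\fp\nmid\fb$, then also $l_2\ge1$. If $\fp\nmid\fa\fb$, then also $l_1\ge1$. Therefore we can write
$$\fr=\fr_1\fr_2\fr_3,\qquad\fr_1\mid\fb,\qquad\fr_2\mid\fa,\qquad\fr_1\fr_2^2\fr_3^3\mid\fl.$$
Now apply Corollary \ref{upper} to (\ref{dualsum}), with $u_2=D\,|\fz'^3\fb^2\fa|/|\fl\fj|^3$. The sum over the numerator of $\fz'$ converges, and we get the stated bound.
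\end{proof}

\section{Proof of the main theorem.}

\subsection{The recursive inequality.}

Let $\sigma_0$ be the abscissa of convergence of $Z$. Since $|\fa^2\fb|\le|\fa\fb|^2$, the bound (\ref{RSbound}) gives $\sigma_0\le2$.

\begin{pr}\label{key}
Let $\theta>0$ and $1+\theta>\sigma_0$. Then for $X,Y\ge1$,
$$\sum_{X/2<|\fa|\le X}\ \sum_{|\fb|\le Y}c(\fa,\fb)\ll X^\e\big(XY+X^2(X^3/Y)^\theta\big).$$
The same bound holds with $c(\fb,\fa)$ in place of $c(\fa,\fb)$.
\end{pr}

\begin{proof}
Denote the left-hand side by $\Sigma$. Put $D=X^2Y$ and $\sigma=1+\theta$. By (\ref{plusglobal}),
$$X^2\,\Sigma\ll\sum_{|\fm|\le X}I^1_D(x^+_\fm).$$
By Proposition \ref{positive}, $x^+_\fm$ is a non-negative combination of the tensors $x_{\fl,\fj}$ with $\fl\fj\mid\fm$. Let $\nu(\fn)$ be the number of prime factors of $\fn$, counted with multiplicity. For fixed $\fl$, the sum of the coefficients over all $\fj$ and $\fm$ is at most
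$$\sum_{|\fn|\le X/|\fl|}7^{\nu(\fn)}\le\Big(\frac X{|\fl|}\Big)^{1+\e}\prod_{\fp\notin S}\big(1-7q^{-1-\e}\big)^{-1}\ll\Big(\frac X{|\fl|}\Big)^{1+\e}.$$
Here we used that $q>7$ for all $\fp\notin S$.

Apply (\ref{poisson}) to each $x_{\fl,\fj}$. The term $\langle x_{\fl,\fj}(0)\rangle$ is a sum of squared norms, so we may drop it. By Proposition \ref{zero}, the zero frequencies contribute
$$\ll DX^{1+\e}\sum_\fl P(\fl)|\fl|^{-1-\e}\ll X^{3+\e}Y.$$

For the non-zero frequencies we use Proposition \ref{nonzero} and $|\fl\fj|\le X$. Write $r_i=|\fr_i|$. Summing over the multiples $\fl$ of $\fr_1\fr_2^2\fr_3^3$, and using $|\fb|\ge r_1$, we find that their contribution is
$$\ll D^{-\theta}X^{3\sigma+1+\e}\sum_{\fa,\fb}\frac{c(\fa,\fb)}{|\fa\fb|^\sigma}\sum_{\substack{\fr_1\mid\fb,\ \fr_2\mid\fa\\ r_1r_2^2r_3^3\le X}}\frac{(r_1r_2r_3)^{3\sigma-1}}{r_1r_2^2r_3^3\cdot r_1^\sigma}.$$
The last fraction equals $(r_1^2r_2^3r_3^3)^\theta/r_3$, which is at most $X^{2\theta}/r_3$. So the inner sum is $\ll X^{2\theta+\e}|\fa\fb|^\e$. As $\sigma>\sigma_0$, the sum over $\fa,\fb$ converges for small $\e$. The contribution is therefore
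$$\ll X^{4+\e}(X^5/D)^\theta=X^{4+\e}(X^3/Y)^\theta.$$
Dividing by $X^2$ gives the first assertion.

For the second, pull back $\wt G$ and $\ph$ by the pinned outer automorphism of $G$. It preserves $T$, $N$, $K$ and exchanges $u_{12}$ with $u_{23}$. If $\Omega$ is symmetric, which we may assume, the new form has coefficients $c(\fb,\fa)$.
\end{proof}

\subsection{Enlarging the box.}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sigma_0>1$. Let $\theta>\sigma_0-1$, and put $\theta'=\theta/(1+\theta)$. For $1\le X\le Y$, apply Proposition \ref{key} with $Y$ replaced by
$$Y'=\max(Y,X^{1+2\theta'}).$$
Since $(1-\theta')\theta=\theta'$, we have $(X^3/Y')^\theta\le X^{2\theta'}$. All terms are non-negative, so
$$\sum_{X/2<|\fa|\le X}\ \sum_{|\fb|\le Y}\big(c(\fa,\fb)+c(\fb,\fa)\big)\ll X^\e\big(XY+X^{2+2\theta'}\big)\ll(XY)^{1+\theta'+\e}.$$
Summing over dyadic boxes, we see that $Z(\sigma)$ converges for $\sigma>1+\theta'$. Thus $\sigma_0-1\le\theta/(1+\theta)$. Letting $\theta$ decrease to $\sigma_0-1$ gives $\sigma_0-1\le(\sigma_0-1)/\sigma_0$, which contradicts $\sigma_0>1$.

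Hence $\sigma_0\le1$. The sum over the box $|\fa|\le X$, $|\fb|\le Y$ is at most $(XY)^{1+\e}Z(1+\e)$.
\end{proof}

\section{Application: cusp forms on non-congruence subgroups.}\label{app}

\subsection{The abelian part of the Fourier expansion.}

We first restate Theorem \ref{main} without reference to $S$ or $\Omega$.

\begin{thm}\label{adelic}
Let $\ph$ be a cusp form on $\wt G$, and let $0<\e<1$. For all $t\in T(\bA)$ and $k\in K$,
$$\sum_{a,b\in F}|W_{a,b}(tk)|^2\ll|t_1/t_3|^{1-\e}.$$
\end{thm}

\begin{proof}
The terms with $ab=0$ vanish by cuspidality. The sum is invariant under $T(F)$ on the left and under $\prod_{\fp\notin S}K_\fp$ on the right. So we may take $t\in T(F_S)$ and $k\in K_S$, and then only $a,b\in\cO_S$ contribute. Apply Proposition \ref{uniform}, and sum over the generators of $\fa$ and $\fb$ using (\ref{units}). Since $|a_tb_t|=|\fa\fb|\cdot|t_1/t_3|$, the sum is
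\[\ll\delta(t)\,|t_1/t_3|^{-1-\e}\,Z(1+\e)\ll|t_1/t_3|^{1-\e}.\qedhere\]
\end{proof}

When $|\alpha_1(t)|=|\alpha_2(t)|=y$ tends to $0$, the bound is $y^{2-\e}$. The Rankin--Selberg estimate (\ref{old}) corresponds to the bound $y$.

\subsection{Arbitrary subgroups of finite index.}

Let $F_\infty=F\otimes_{\mathbb Q}\bR$. Write $N_\infty=N(F_\infty)$, and let $C_\infty$ be the center of this Heisenberg group.

\begin{cor}
Let $\Gamma\subset\SL_3(\cO_F)$ be any subgroup of finite index, and let $\ph$ be a cusp form on $\Gamma\backslash\SL_3(F_\infty)$. Put
$$\ph_0(g)=\int_{(\Gamma\cap C_\infty)\backslash C_\infty}\ph(ng)\,dn.$$
Then for $0<\e<1$, $t\in T(F_\infty)$ and $k\in K_\infty$,
$$\int_{(\Gamma\cap N_\infty)\backslash N_\infty}|\ph_0(utk)|^2\,du\ll\big|\mathrm N_{F_\infty/\bR}(t_1/t_3)\big|^{1-\e}.$$
\end{cor}

\begin{proof}
By \cite{BMS}, the completion $\wh G$ of $G(F)$ with respect to arithmetic subgroups is a central extension of the finite adelic group by a finite group $\mu$. Put $\wt G=G(F_\infty)\times\wh G$. Then $\Gamma\backslash G(F_\infty)=G(F)\backslash\wt G/\ol\Gamma$, where $\ol\Gamma$ is the closure of $\Gamma$ in $\wh G$. So $\ph$ is a finite sum of cusp forms on $\wt G$, on each of which $\mu$ acts by a character. By Parseval's identity on $N_\infty/C_\infty$, the integral is a constant multiple of $\sum_{a,b}|W_{a,b}(tk)|^2$. It remains to apply Theorem \ref{adelic} to each summand.
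\end{proof}

\begin{thebibliography}{BFGT}

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967).

\bibitem[BFGT]{BFGT} A.~Braverman, M.~Finkelberg, V.~Ginzburg, R.~Travkin, \emph{Mirabolic Satake equivalence and supergroups}, Compos. Math. 157 (2021).

\bibitem[BBF]{BBF} B.~Brubaker, D.~Bump, S.~Friedberg, \emph{Weyl group multiple Dirichlet series, Eisenstein series and crystal bases}, Ann. of Math. 173 (2011).

\bibitem[BD]{BD} A.~Bucur, A.~Diaconu, \emph{Moments of quadratic Dirichlet $L$-functions over rational function fields}, Mosc. Math. J. 10 (2010).

\bibitem[Bu]{Bu} D.~Bump, \emph{Automorphic forms on $\GL(3,\bR)$}, Lecture Notes in Math. 1083, Springer, 1984.

\bibitem[BH]{BH} D.~Bump, J.~Hoffstein, \emph{Some conjectured relationships between theta functions and Eisenstein series on the metaplectic group}, in: Number theory (New York, 1985/1988), Lecture Notes in Math. 1383, Springer, 1989.

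\bibitem[CO]{CO} W.~Casselman, M.~S.~Osborne, \emph{The restriction of admissible representations to $\mathfrak n$}, Math. Ann. 233 (1978).

\bibitem[HB]{HB} D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).

\bibitem[JS]{JS} H.~Jacquet, J.~Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).

\bibitem[KP]{KP} D.~Kazhdan, S.~J.~Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[Li]{Li} X.~Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. 237 (2024).

\bibitem[MW]{MW} C.~M{\oe}glin, J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

\bibitem[Pa]{Pa} S.~P.~Patel, \emph{A theorem of M{\oe}glin and Waldspurger for covering groups}, Pacific J. Math. 273 (2015).

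\bibitem[Ra]{Ra} R.~A.~Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II}, Proc. Cambridge Philos. Soc. 35 (1939).

\bibitem[Se]{Se} A.~Selberg, \emph{Bemerkungen \"uber eine Dirichletsche Reihe, die mit der Theorie der Modulformen nahe verbunden ist}, Arch. Math. Naturvid. 43 (1940).

\bibitem[St]{St} R.~Steinberg, \emph{Generators, relations and coverings of algebraic groups II}, J. Algebra 71 (1981).

\bibitem[Wa]{Wa} N.~Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\end{thebibliography}

\end{document}
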